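\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Cohomology rings of finite supergroup schemes]{Cohomology rings and sharp vanishing exponents for a family of finite supergroup schemes}
\author{Claude}
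\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=(\bbG_a^-\times\bbG_a^-)\rtimes(\bbG_{a(r)}\times(\bbZ/p)^s)$, with faithful action. Benson and Pevtsova showed that the $p^{r+s-1}(p-1)$th power of an odd class $\zeta$ annihilates the Bocksteins of the even classes of degree one, and they computed the cohomology ring of $G$ for $r+s=1$. We give generators and relations for this ring for all $r$ and $s$. It follows that the same power of $\zeta$ annihilates the whole kernel of restriction to $\bbG_a^-\times\bbG_a^-$, and we obtain the exact exponent for each Bockstein.

We also extend the vanishing theorem to an arbitrary number of copies of $\bbG_a^-$. There we characterize the classes $\zeta$ for which it holds, and show that the best exponent annihilating the kernel of restriction in all dimensions is $p^{r+s}-1$.
\end{abstract}

\maketitle

\section{Introduction}

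Theorems which detect nilpotence in cohomology usually rest on the vanishing of a particular product. For finite groups, the proof of Quillen's theorem given by Quillen and Venkov \cite{QV} uses Serre's relation \cite{Serre} among Bocksteins of degree one classes, and Bendel \cite{Bendel} used a relation of the same kind for unipotent finite group schemes. The detection theorem of Benson, Iyengar, Krause and Pevtsova \cite{BIKP} for unipotent finite supergroup schemes needs a further relation, which involves a class of odd internal degree.

That relation is the main theorem of Benson and Pevtsova \cite[Theorem 8.1]{BP}. Let $k$ be a field of odd characteristic $p$, and let
\begin{equation}\label{eq:G}
G=(\bbG_a^-\times\bbG_a^-)\rtimes H,\qquad H=\bbG_{a(r)}\times(\bbZ/p)^s\ \text{ acting faithfully.}
\end{equation}
We write $n=r+s\ge1$, $q=p^n$ and $e_j=p^j(p-1)$. Their theorem provides a non-zero $\zeta\in H^{1,1}(G,k)$ with
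\begin{equation}\label{eq:BP}
\beta\cP^0(u)\,\zeta^{e_{n-1}}=0\qquad\text{for all }u\in H^{1,0}(G,k).
\end{equation}
They also compute the ring $H^{*,*}(G,k)$ for $n=1$. As far as we know, it has not been computed for any $n\ge2$.

Our first result determines the ring for every $n$. To state it, for $0\le j<n$ put
\[ A_j=\{a\ge0 : p^j\mid a,\ p^{j+1}\nmid a+p^j\},\qquad B_j=\{b\ge0 : p^{j+1}\mid b\}. \]
For $a\in A_j$, let $\gamma_{j,a}\in\bbF_p^\times$ be the inverse of the integer $1+a/p^j$. Graded commutativity means that classes of degrees $(m,\ep)$ and $(m',\ep')$ in $\bbZ\times\bbZ/2$ commute up to the sign $(-1)^{mm'+\ep\ep'}$.

\begin{theorem}[Theorem~\ref{th:ring}]\label{th:intro-ring}
Let $G$ be as in \eqref{eq:G}. As a graded commutative algebra, $H^{*,*}(G,k)$ is minimally generated by $\zeta\in H^{1,1}(G,k)$, $\kappa\in H^{q,1}(G,k)$ and
\[ \lambda_{j,a}\in H^{a+1,a}(G,k),\quad x_{j,b}\in H^{b+2,b}(G,k)\qquad(0\le j<n,\ a\in A_j,\ b\in B_j,\ a,b<q). \]
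Let $y$ stand for either of the letters $\lambda$ and $x$, and read $y_{i,c+q}$ as $y_{i,c}\,\kappa$. Then the following is a complete set of relations:
\begin{align}
\lambda_{j,a}\,\zeta^{p^j}&=0,\qquad x_{j,b}\,\zeta^{e_j}=0,\label{eq:R1}\\
y_{i,c}\,\lambda_{j,a}&=(-1)^a\,y_{i,c+a}\,\lambda_{j,0}\qquad(i<j),\label{eq:R2}\\
y_{i,c}\,x_{j,b}&=y_{i,c+b}\,x_{j,0}\qquad(i\le j),\label{eq:R3}\\
\lambda_{j,a}\,\lambda_{j,a'}&=\begin{cases}(-1)^a\gamma_{j,a}\,x_{j,b}\,\zeta^{p^j(p-2)}&\text{if }b=a+a'-p^j(p-2)\text{ is in }B_j,\\0&\text{otherwise.}\end{cases}\label{eq:R4}
\end{align}
\end{theorem}

In particular, the ring depends only on $r+s$. It has Krull dimension $n+1$ and depth two, so the Gorenstein rings found in \cite{BP} are the only Cohen--Macaulay rings in the family (Corollary~\ref{co:series}).

For the proof, we identify $H^{*,*}(G,k)$ with $H^*(H,k[X,Y])$ up to signs, and compare the cochain complex with its reductions modulo powers of $Y$. This lets us write down cocycles for all the generators. It also gives the products \eqref{eq:R4} directly, whereas for $n=1$ their non-vanishing is obtained in \cite{BP} from the local cohomology spectral sequence.

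The computation yields our main theorem, which is the sharp form of \eqref{eq:BP}. We abbreviate $\lambda_{j,0}$ to $\lambda_j$ and $x_{j,0}$ to $x_j$. The $\lambda_j$ are a basis of $H^{1,0}(G,k)$, and $\zeta$ spans $H^{1,1}(G,k)$.

\begin{theorem}[Theorem~\ref{th:main}]
Let $G$ be as in \eqref{eq:G}.
\begin{enumerate}
\item[\rm(i)] The annihilator of $\zeta^{e_{n-1}}$ in $H^{*,*}(G,k)$ is the kernel of restriction to $\bbG_a^-\times\bbG_a^-$.
\item[\rm(ii)] The kernel of inflation from $\bbG_a^-\times H$ to $G$ is generated by the elements $\lambda_j\zeta^{p^j}$ and $x_j\zeta^{e_j}$ with $0\le j<n$.
\item[\rm(iii)] If $u=c_0\lambda_0+\dots+c_j\lambda_j$ with $c_j\ne0$, then $\beta\cP^0(u)\,\zeta^N=0$ if and only if $N\ge e_j$.
\end{enumerate}
\end{theorem}

Thus the exponent in \eqref{eq:BP} cannot be lowered. The vanishing of the elements listed in (ii) appears, in other coordinates, in the proof of \cite[Theorem 8.1]{BP}. What is new in (ii) and (iii) is that nothing else vanishes.

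In Section~\ref{se:transfer} we remove the restriction to two copies of $\bbG_a^-$. For a finite dimensional $kH$-module $V$, let $V^-\cong(\bbG_a^-)^{\dim V}$ be the associated purely odd supergroup scheme. The classes of degree $(1,1)$ for $V^-\rtimes H$ are the $H$-invariant linear forms on $V$.

\begin{theorem}[Theorem~\ref{th:general} and Proposition~\ref{pr:sharp}]
Let $V$ be any finite dimensional representation of $H=\bbG_{a(r)}\times(\bbZ/p)^s$, and let $\zeta\in H^{1,1}(V^-\rtimes H,k)$. Some power of $\zeta$ annihilates all the classes $\beta\cP^0(u)$ with $u$ of degree $(1,0)$ if and only if $\zeta$ vanishes on $V^K$ for every subgroup scheme $K\le H$ of order $p$. In that case $\zeta^{q-1}$ annihilates the kernel of restriction to $V^-$.

For all $r$ and $s$, and $k$ with at least $p^s$ elements, the exponent $q-1$ is best possible. For $s=0$ it is already best possible for the classes $\beta\cP^0(u)$.
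\end{theorem}

For $s>0$ and $n\ge2$ we do not determine the best exponent, valid for all $V$, for the classes $\beta\cP^0(u)$ alone. Our results place it between $e_{n-1}$ and $q-1$. We end the paper with a consequence for arbitrary finite supergroup schemes (Corollary~\ref{co:any}).

The field $k$ has odd characteristic $p$ in all that follows. We take our conventions on supergroup schemes from \cite{BIKP}, on group schemes from \cite{Jantzen}, and on the indexing of Steenrod operations from \cite[Section 3]{BP}.

\section{Semidirect products}\label{se:semidirect}

For the moment let $H$ be any finite group scheme and $V$ a finite dimensional $kH$-module. The group algebra of $V^-$ is the exterior algebra $\Lambda(V)$, with $V$ odd and primitive. Its cohomology is the symmetric algebra $S=\bigoplus_dS^d$ on the dual $V^\#$, with $V^\#$ in degree $(1,1)$. We write $\smile$ for the cup product on $H^*(H,S)$, in which $S$ is regarded as an ordinary commutative algebra.

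\begin{proposition}\label{pr:collapse}
There are isomorphisms
\[ H^{m,\ep}(V^-\rtimes H,k)\cong\bigoplus_{i+d=m,\ d\equiv\ep\ (2)}H^i(H,S^d) \]
under which the product of $\sigma\in H^i(H,S^d)$ and $\sigma'\in H^{i'}(H,S^{d'})$ is $(-1)^{di'}\sigma\smile\sigma'$. Inflation from $H$ is the inclusion of the summands with $d=0$, and the kernel of restriction to $V^-$ is $H^{>0}(H,S)$.
\end{proposition}

\begin{proof}
The $\bbZ/2$-grading on the Hopf algebra $\Lambda(V)\rtimes kH$ lifts to a $\bbZ$-grading, with $V$ in degree one and $kH$ in degree zero. The multiplicative Lyndon--Hochschild--Serre spectral sequence
\[ E_2^{i,d}=H^i(H,S^d)\Rightarrow H^{i+d,*}(V^-\rtimes H,k) \]
respects this grading, and its $d$th row is exactly the part of internal degree $d$. So the differentials vanish, and in each internal degree the filtration has a single non-zero quotient. Hence the cohomology ring is isomorphic to $E_2$, where the product is the cup product with the usual sign $(-1)^{di'}$. The last assertion describes the edge homomorphisms.
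\end{proof}

From now until the end of Section~\ref{se:ring}, $G=V^-\rtimes H$ is as in \eqref{eq:G}. Since $H$ is unipotent, $V^\#$ has a basis $X,Y$ on which the coaction is
\[ X\mapsto X+tY,\qquad Y\mapsto Y, \]
with $t\in k[H]$ primitive. Faithfulness means that $t$ embeds $H$ in $\bbG_a$. So $k[H]=k[t]/(\phi(t))$ with $\phi$ monic of degree $q$. The polynomial $\phi(t_1+t_2)-\phi(t_1)-\phi(t_2)$ vanishes on $H\times H$ and has degree less than $q$ in each variable, so it is zero. Thus $\phi$ is a linear combination of $t,t^p,\dots,t^q$. It follows that $\kappa=Y^q\phi(X/Y)$ is an invariant in $S=k[X,Y]$, and that
\begin{equation}\label{eq:kappa}
\kappa\equiv X^q\pmod{Y^{e_{n-1}}}.
\end{equation}
We write $\zeta$ for the invariant $Y$ when it is regarded as an element of $H^{1,1}(G,k)$.

Let $W(t_1,t_2)$ be the reduction modulo $p$ of $((t_1+t_2)^p-t_1^p-t_2^p)/p$. It satisfies
\begin{equation}\label{eq:W}
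W(t_1+t_2,t_3)-W(t_1,t_2+t_3)+W(t_1,t_2)=W(t_2,t_3).
\end{equation}
Put $w_j=W(t_1,t_2)^{p^j}$. Let $\lambda_j\in H^1(H,k)$ and $x_j\in H^2(H,k)$ be the classes of the cocycles $t^{p^j}$ and $w_j$. These classes are adapted to the embedding $t$, and differ from those with the same names in \cite{BP}.

\begin{lemma}\label{le:H}
We have $H^*(H,k)=\Lambda(\lambda_0,\dots,\lambda_{n-1})\otimes k[x_0,\dots,x_{n-1}]$. Moreover $\beta\cP^0(\sum c_j\lambda_j)=\pm\sum c_j^px_j$, with a sign depending only on conventions.
\end{lemma}

\begin{proof}
For $\bbG_{a(n)}$, the first statement is the computation of Cline, Parshall, Scott and van der Kallen \cite{CPSK}; see \cite[I.4.20--4.27]{Jantzen}. The cochain algebra with trivial coefficients depends only on the coalgebra $k[H]$ and its element $1$. The subcoalgebra of $k[t]$ spanned by $1,t,\dots,t^{q-1}$ maps isomorphically onto both $k[H]$ and $k[\bbG_{a(n)}]$, so the statement holds for $H$. The classes $\lambda_j$ and $x_j$ are restricted from $\bbG_a$, where the formula $\beta\cP^0(\lambda_j)=\pm x_j$ is standard. The second statement follows, since the Steenrod operations are natural and semilinear (see \cite[Section 11]{May} and \cite[Section 3]{BP}).
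\end{proof}

\section{A cochain computation}\label{se:cochains}

Let $C$ be the Hochschild complex of $H$ with coefficients in $S$, so that $C^i=S\otimes k[H]^{\otimes i}$. It is a complex of free $k[Y]$-modules, graded by the degree in $S$. We write cochains as $f(X;t_1,\dots,t_i)$, suppressing $Y$. The differential and the cup product are
\begin{align*}
\delta f&=f(X+t_1Y;t_2,\dots,t_{i+1})+\sum_{l=1}^i(-1)^lf(X;t_1,\dots,t_l+t_{l+1},\dots,t_{i+1})\\
&\qquad+(-1)^{i+1}f(X;t_1,\dots,t_i),\\
f\smile h&=f(X;t_1,\dots,t_i)\;h(X+(t_1+\dots+t_i)Y;t_{i+1},\dots,t_{i+i'}).
\end{align*}
Since $H$ acts trivially on $S/YS$, we have $H^*(C/YC)=k[X]\otimes H^*(H,k)$.

If $\delta f$ is divisible by $Y^e$, then $Y^{-e}\delta f$ is a cocycle, and we denote its class in $H^*(H,S)$ by $\partial_e(f)$. This class is annihilated by $Y^e$, and it depends only on $f$ modulo $Y^e$. For a cocycle $h$, the Leibniz rule gives
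\begin{equation}\label{eq:leibniz}
\partial_e(f)\smile[h]=\partial_e(f\smile h).
\end{equation}
We shall apply this construction to powers of $X$, and to multiples of the one-cochains
\[ \theta_j=\bigl(Y^{-1}W(X,tY)\bigr)^{p^j}. \]

\begin{lemma}\label{le:cocycles}
For $a\in A_j$ and $b\in B_j$, the expressions
\[ \hat\lambda_{j,a}=\gamma_{j,a}\,Y^{-p^j}\delta(X^{a+p^j}),\qquad\hat x_{j,b}=Y^{-e_j}\delta(X^b\theta_j) \]
lie in $C$. We have $\hat\lambda_{j,0}=t^{p^j}$ and $\hat x_{j,0}=w_j$, and
\[ \hat\lambda_{j,a}\equiv X^at^{p^j},\qquad\theta_j\equiv X^{e_j}t^{p^j},\qquad\hat x_{j,b}\equiv X^bw_j\pmod{Y^{p^j}}. \]
\end{lemma}

\begin{proof}
The statements about $\hat\lambda_{j,a}$ come from the binomial expansion of
\[ \delta(X^{a+p^j})=(X^{p^j}+t^{p^j}Y^{p^j})^{1+a/p^j}-X^{a+p^j}. \]
The congruence for $\theta_j$ holds because $W(X,tY)\equiv X^{p-1}tY$ modulo $Y^2$. By \eqref{eq:W}, the coboundary of $W(X,tY)$ is $W(t_1Y,t_2Y)=Y^pW(t_1,t_2)$. Hence $\delta\theta_j=Y^{e_j}w_j$, and
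\[ \delta(X^b\theta_j)=Y^{e_j}X^bw_j+\delta(X^b)\smile\theta_j. \]
As $p^{j+1}$ divides $b$, the last term is divisible by $Y^{p^{j+1}}=Y^{e_j}Y^{p^j}$. It is zero if $b=0$.
\end{proof}

\begin{definition}
For $0\le j<n$, $a\in A_j$ and $b\in B_j$, we set
\[ \lambda_{j,a}=\partial_{p^j}(\gamma_{j,a}X^{a+p^j})\in H^1(H,S^a),\qquad x_{j,b}=\partial_{e_j}(X^b\theta_j)\in H^2(H,S^b). \]
We call $p^j$ the \emph{exponent} of $\lambda_{j,a}$, and $e_j$ the \emph{exponent} of $x_{j,b}$. The symbol $y_{j,c}$ denotes a class of either kind.
\end{definition}

By Lemma~\ref{le:cocycles} we have $\lambda_{j,0}=\lambda_j$ and $x_{j,0}=x_j$. The next two lemmas account for nearly all the products.

\begin{lemma}\label{le:shift}
We have
\begin{align*}
y_{i,c}\smile\kappa&=y_{i,c+q},\\
y_{i,c}\smile\lambda_{j,a}&=y_{i,c+a}\smile\lambda_j&&(i<j),\\
y_{i,c}\smile x_{j,b}&=y_{i,c+b}\smile x_j&&(i<j,\text{ or }i=j\text{ and }y=\lambda).
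\end{align*}
\end{lemma}

\begin{proof}
Let $e$ be the exponent of $y_{i,c}$. Then $y_{i,c}=\partial_e(X^cf)$, where $f$ is $\gamma_{i,c}X^{p^i}$ or $\theta_i$. Note that $f$ is unchanged when a multiple of $p^{i+1}$ is added to $c$.

Suppose that $h$ is a cocycle with $h\equiv X^mw$ modulo $Y^e$, where $p^{i+1}\mid m$ and $w$ is a cocycle with coefficients in $k$. Since $e<p^{i+1}$, we have $(X+tY)^m\equiv X^m$ modulo $Y^e$. Therefore
\[ X^cf\smile h\equiv X^{c+m}f\smile w\pmod{Y^e}, \]
and \eqref{eq:leibniz} gives $y_{i,c}\smile[h]=y_{i,c+m}\smile[w]$. This applies to $h=\kappa$ by \eqref{eq:kappa}, since $e\le e_{n-1}$. It applies to $h=\hat\lambda_{j,a}$ and $h=\hat x_{j,b}$ by Lemma~\ref{le:cocycles}, since $e\le p^j$ in the cases listed.
\end{proof}

\begin{lemma}\label{le:lambda}
Let $a,a'\in A_j$, and put $b=a+a'-p^j(p-2)$. Then $\lambda_{j,a}\smile\lambda_{j,a'}$ equals $\gamma_{j,a}Y^{p^j(p-2)}x_{j,b}$ if $b\in B_j$, and is zero otherwise.
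\end{lemma}

\begin{proof}
Put $m=a+a'+p^j=b+e_j$. By \eqref{eq:leibniz} and Lemma~\ref{le:cocycles},
\[ \lambda_{j,a}\smile\lambda_{j,a'}=\gamma_{j,a}\,\partial_{p^j}(X^mt^{p^j}). \]
Exactly one of the conditions $m\in A_j$ and $b\in B_j$ holds. If $m\in A_j$, then $X^mt^{p^j}$ is congruent modulo $Y^{p^j}$ to the cocycle $\hat\lambda_{j,m}$, and the product is zero. If $b\in B_j$, it is congruent to $X^b\theta_j$, and $\partial_{p^j}(X^b\theta_j)=Y^{e_j-p^j}x_{j,b}$.
\end{proof}

\section{Cohomology of symmetric powers}\label{se:sympowers}

We can now describe $H^*(H,S)$ as a $k[Y]$-module. For $0\le j<n$, let $\Omega_j$ be the monomial basis of the subalgebra
\[ \Lambda(\lambda_{j+1},\dots,\lambda_{n-1})\otimes k[x_j,\dots,x_{n-1}] \]
of $H^*(H,k)$.

\begin{theorem}\label{th:basis}
As a $k[Y]$-module, $H^*(H,S)$ is the direct sum of the polynomial ring $k[Y,\kappa]$ and the cyclic modules generated by
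\[ \lambda_{j,a}\smile\omega,\qquad x_{j,b}\smile\omega\qquad(0\le j<n,\ a\in A_j,\ b\in B_j,\ \omega\in\Omega_j). \]
These cyclic modules are isomorphic to $k[Y]/(Y^{p^j})$ and $k[Y]/(Y^{e_j})$ respectively.
\end{theorem}

\begin{proof}
Represent each $\omega$ by a cocycle $\hat\omega$ with coefficients in $k$. Each row of the following table consists of homogeneous cochains $f,h$ with $\delta f=Y^eh$, together with the classes $\bar f,\bar h$ of their images in $H^*(C/YC)$.
\[ \renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|}\hline
f&h&e&\bar f&\bar h\\\hline
\gamma_{j,a}X^{a+p^j}\hat\omega&\hat\lambda_{j,a}\smile\hat\omega&p^j&\gamma_{j,a}X^{a+p^j}\omega&X^a\lambda_j\omega\\
X^b\theta_j\smile\hat\omega&\hat x_{j,b}\smile\hat\omega&e_j&X^{b+e_j}\lambda_j\omega&X^bx_j\omega\\\hline
\end{array} \]

We claim that the classes $\bar f$ and $\bar h$, together with the powers of $X^q$, form a basis of $k[X]\otimes H^*(H,k)$. Consider a monomial $X^m\mu$ which is not a power of $X^q$, where $\mu$ is a monomial in the generators of Lemma~\ref{le:H}. Let $j<n$ be least such that $p^{j+1}\nmid m$ or one of $\lambda_j,x_j$ occurs in $\mu$. Then $p^j\mid m$, and exactly one of the following holds.
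\begin{enumerate}
\item $\lambda_j$ does not occur in $\mu$, and $p^{j+1}\nmid m$. The monomial is $X^{a+p^j}\omega$.
\item $\lambda_j$ does not occur in $\mu$, and $p^{j+1}\mid m$. Then $x_j$ occurs, and the monomial is $X^bx_j\omega$.
\item $\lambda_j$ occurs in $\mu$, and $m\in A_j$. The monomial is $X^a\lambda_j\omega$.
\item $\lambda_j$ occurs in $\mu$, and $m\notin A_j$. The monomial is $X^{b+e_j}\lambda_j\omega$.
\end{enumerate}
In each case $a\in A_j$ or $b\in B_j$, and $\omega\in\Omega_j$, are uniquely determined. Conversely, for a monomial of one of these four forms the least index is $j$. This proves the claim.

Let $F$ be the direct sum of one complex $k[Y]\xrightarrow{Y^e}k[Y]$ for each pair $(f,h)$ and one copy of $k[Y]$ for each power of $\kappa$, placed in the appropriate degrees. Sending the generators to the corresponding cochains defines a map $F\to C$ of complexes of graded free $k[Y]$-modules. The differential of $F/YF$ is zero. So by the claim and \eqref{eq:kappa}, the map $F/YF\to C/YC$ is a quasi-isomorphism. Hence multiplication by $Y$ is bijective on the cohomology of the mapping cone of $F\to C$. That cohomology is non-negatively graded and $Y$ has degree one, so it is zero. Thus $H^*(F)\cong H^*(H,S)$, as required.
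\end{proof}

The series counting $\Omega_j$ by cohomological degree is
\begin{equation}\label{eq:Omega}
\sum_{\omega\in\Omega_j}z^{|\omega|}=\frac{1}{(1-z^2)(1-z)^{n-j-1}}.
\end{equation}

\begin{corollary}\label{co:betti}
If $d=\sum_jd_jp^j$ with $0\le d_j<p$, then
\[ \sum_{i\ge0}z^i\dim_kH^i(H,S^d)=1+\lfloor d/q\rfloor+\sum_{0\le j<n,\ d_j\ne p-1}\frac{z}{(1-z)^{n-j}}. \]
\end{corollary}

\begin{proof}
There is one way of writing $d=a+m$ with $a\in A_j$ and $0\le m<p^j$ if $d_j\ne p-1$, and none otherwise. The same is true for $d=b+m$ with $b\in B_j$ and $0\le m<e_j$. Now multiply \eqref{eq:Omega} by $z+z^2$.
\end{proof}

\begin{remark}
The degree zero part of Theorem~\ref{th:basis} is \cite[Theorem 6.3]{BP}. The pairing of monomials in the proof follows the pattern of the Kudo transgression theorem, which is used in \cite[Sections 5 and 8]{BP}. For $r=0$, the modules $S^d$ and their duals have been studied by Elmer \cite{Elmer} and by Elmer and Kadr \cite{EK}. For $d<q$ the dual of $S^d$ is the quotient of a truncated polynomial ring by a lexicographic ideal, so the numbers in Corollary~\ref{co:betti} should also be compared with the resolutions of Gasharov, Murai and Peeva \cite{GMP}.
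\end{remark}

\section{Structure of the cohomology ring}\label{se:ring}

One family of products was left out of Section~\ref{se:cochains}. Theorem~\ref{th:basis} determines it.

\begin{lemma}\label{le:xx}
For $b,b'\in B_j$ we have $x_{j,b}\smile x_{j,b'}=x_{j,b+b'}\smile x_j$.
\end{lemma}

\begin{proof}
Let $\sigma\in H^4(H,S^d)$ be the difference of the two sides, where $d=b+b'$ is divisible by $p^{j+1}$. Then $Y^{e_j}\sigma=0$. By Lemma~\ref{le:cocycles}, the image of $\sigma$ in $H^*(C/YC)$ is zero, so $\sigma$ is divisible by $Y$. By Theorem~\ref{th:basis}, $\sigma$ is therefore a linear combination of elements $Y^my_{i,c}\smile\omega$ with
\[ m+c=d,\qquad0<m<e\le m+e_j, \]
where $e$ is the exponent of $y_{i,c}$. We show that there are no such elements.

Suppose that $i\le j$. If $y=\lambda$, then $e=p^i$ divides $c$ and $d$, hence $m$. If $y=x$, then $p^{i+1}$ divides $m$ in the same way, and $e<p^{i+1}$. Both contradict $0<m<e$. Suppose instead that $i>j$. Then $p^{j+1}$ divides $c$, $m$ and $e$, so $e-m\ge p^{j+1}>e_j$, which is again a contradiction.
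\end{proof}

We use Proposition~\ref{pr:collapse} to regard all our classes as elements of $H^{*,*}(G,k)$, whose product is written as juxtaposition. By Theorem~\ref{th:basis}, this ring has the basis
\begin{equation}\label{eq:basis}
\kappa^l\zeta^m\ \ (l,m\ge0),\qquad\lambda_{j,a}\,\omega\,\zeta^m\ \ (0\le m<p^j),\qquad x_{j,b}\,\omega\,\zeta^m\ \ (0\le m<e_j),
\end{equation}
where $0\le j<n$, $a\in A_j$, $b\in B_j$ and $\omega\in\Omega_j$.

\begin{theorem}\label{th:ring}
The classes $\zeta$, $\kappa$, $\lambda_{j,a}$ and $x_{j,b}$ with $a,b<q$ are a minimal set of generators for the graded commutative algebra $H^{*,*}(G,k)$, and \eqref{eq:R1}--\eqref{eq:R4} are defining relations.
\end{theorem}

\begin{proof}
The relations \eqref{eq:R1} hold by construction. The identity $y_{i,c+q}=y_{i,c}\kappa$ and the other relations are Lemmas~\ref{le:shift}, \ref{le:lambda} and~\ref{le:xx}, with the signs of Proposition~\ref{pr:collapse} inserted. For example, if $i<j$ then
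\[ y_{i,c}\lambda_{j,a}=(-1)^cy_{i,c}\smile\lambda_{j,a}=(-1)^cy_{i,c+a}\smile\lambda_j=(-1)^ay_{i,c+a}\lambda_j. \]

Let $R$ be the graded commutative algebra with the stated presentation. It maps to $H^{*,*}(G,k)$, and it suffices to show that the expressions \eqref{eq:basis} span $R$. Moving $\kappa$ past another generator introduces only a sign. So the relations hold in $R$, at least up to sign, without the bound $q$ on the second indices.

Take a monomial involving some generator other than $\zeta$ and $\kappa$. Each application of \eqref{eq:R4} either kills it or removes two factors of type $\lambda$. We may thus assume that there is at most one factor $\lambda_{j,a}$ for each $j$. Choose a factor $y_{i,c}$ with $i$ least, of type $\lambda$ if there is a choice. Every other factor $\lambda_{j,a}$ has $j>i$, and every other factor $x_{j,b}$ has $j\ge i$. Using \eqref{eq:R2} and \eqref{eq:R3}, we move all their second indices onto the chosen factor, and we absorb the powers of $\kappa$ into it as well. The result is a scalar multiple of $y_{i,c'}\,\omega\,\zeta^m$ with $\omega\in\Omega_i$. By \eqref{eq:R1}, this is either zero or in the list \eqref{eq:basis}.

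Finally, every term of every relation is a product of at least two generators, because $p>2$. So the generating set is minimal.
\end{proof}

\begin{corollary}\label{co:series}
The ring $H^{*,*}(G,k)$ depends only on $k$ and $n$, and has $2+p+p^2+\dots+p^n$ minimal generators. Its Poincar\'e series is
\[ \sum_mz^m\dim_kH^{m,*}(G,k)=\frac1{(1-z)(1-z^q)}+\sum_{j=0}^{n-1}\frac{z\,(1-z^{e_j})}{(1-z)^{n-j+1}(1-z^{p^{j+1}})}. \]
It has Krull dimension $n+1$ and depth two, so it is Cohen--Macaulay if and only if $n=1$.
\end{corollary}

\begin{proof}
The sets $A_j$ and $B_j$ have $(p-1)p^{n-j-1}$ and $p^{n-j-1}$ elements below $q$, which gives the number of generators. The series is obtained by counting \eqref{eq:basis} with the help of \eqref{eq:Omega}. Its pole at $z=1$ has order $n+1$, and this is the Krull dimension.

Let $I=H^{>0}(H,S)$. By Theorem~\ref{th:basis}, $I$ is the annihilator of a power of $\zeta$, and the quotient by $I$ is $k[\zeta,\kappa]$. So there is an associated prime of dimension two, and the depth is at most two.

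Multiplication by $\kappa$ maps the basis \eqref{eq:basis} injectively to itself, up to signs. The space $I/I\kappa$ has a basis consisting of the elements $y_{j,c}\,\omega\,\zeta^m$ in \eqref{eq:basis} with $c<q$. On it, $x_{n-1}$ acts injectively and $\zeta$ acts nilpotently, so $x_{n-1}+\zeta^2$ acts injectively. The latter element also acts injectively on $k[\zeta,\kappa]/(\kappa)$. Hence $\kappa,\ x_{n-1}+\zeta^2$ is a regular sequence.
\end{proof}

\begin{remark}
For $n=1$, the class $\lambda_{0,i-1}$ plays the role of the class called $\lambda_i$ in \cite[Theorem 1.1]{BP}. Relation \eqref{eq:R4} becomes $\lambda_{0,i-1}\lambda_{0,p-i-1}=(-1)^{i-1}i^{-1}x_0\zeta^{p-2}$, and we recover that theorem after rescaling the generators.
\end{remark}

\section{A transfer computation}\label{se:transfer}

In this section $H=\bbG_{a(r)}\times E$ with $E=(\bbZ/p)^s$, the module $V$ has arbitrary finite dimension, and $S$ is the symmetric algebra on $V^\#$. We fix an invariant linear form $\zeta\in(V^\#)^H=H^{1,1}(V^-\rtimes H,k)$.

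Let $t$ now be the standard coordinate on $\bbG_{a(r)}$. We have $k\bbG_{a(r)}=k[D_0,\dots,D_{r-1}]/(D_j^p)$, where $D_jf$ is the coefficient of $t^{p^j}$ in the coaction on $f$. Thus $D_0$ is a derivation of $S$, each $D_j$ is linear over the $\bbG_{a(r)}$-invariants, $D_j(f^{p^j})=(D_0f)^{p^j}$, and $p^r$th powers are $\bbG_{a(r)}$-invariant. For a subgroup $L\le E$ put $\Tr_L=\sum_{g\in L}g$, and set
\[ \Tr_0=(-1)^rD_{r-1}^{p-1}\cdots D_0^{p-1},\qquad\Tr=\Tr_E\Tr_0. \]
The element $\Tr$ spans the socle of $kH$.

\begin{lemma}\label{le:tr0}
Suppose that $r>0$ and that $D_0\ell=\zeta$ with $\ell\in V^\#$. Then $\Tr_0(\ell^m)=\zeta^{p^r-1}\ell^{m-p^r+1}$ if $m\equiv-1$ modulo $p^r$, and $\Tr_0(\ell^m)=0$ otherwise.
\end{lemma}

\begin{proof}
As $D_0$ is a derivation, $D_0^{p-1}(\ell^m)$ is $-\zeta^{p-1}\ell^{m-p+1}$ if $m\equiv-1$ modulo $p$, and is zero otherwise. Taking $p^j$th powers, $D_j^{p-1}(\ell^{p^jm})$ is correspondingly $-\zeta^{e_j}\ell^{p^j(m-p+1)}$ or zero. Apply this for $j=0,\dots,r-1$ in turn.
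\end{proof}

In the next lemma the hypothesis says that $E$ acts freely on the hyperplane $\zeta=1$. It is known that some power of $\zeta$ is then a transfer; see for instance Fleischmann and Woodcock \cite[Corollary 4.4]{FW}. To obtain the exponent, we use the familiar expansion of the norm of a transfer, in the sense of Evens \cite{Evens}.

\begin{lemma}\label{le:trE}
If $\zeta$ vanishes on $V^K$ for every subgroup $K\le E$ of order $p$, then $\zeta^{p^s-1}\in\Tr_E(S)$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Choose $K=\langle g\rangle$ of order $p$. By hypothesis $\zeta$ lies in $(g-1)V^\#$, say $g\ell=\ell+\zeta$. With $f=-\ell^{p-1}$ we have
\[ \Tr_K(f)=-\sum_{i\in\bbF_p}(\ell+i\zeta)^{p-1}=\zeta^{p-1}. \]
As $\zeta$ is invariant, the sum of the elements $hf$ over any coset of $K$ is also $\zeta^{p-1}$. Multiplying these sums together gives
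\[ \zeta^{p^{s-1}(p-1)}=\sum_Tf_T,\qquad f_T=\prod_{h\in T}hf, \]
where $T$ runs over the transversals to $K$ in $E$. The group $E$ permutes the transversals, and $hf_T=f_{hT}$. The stabilizer $E_T$ of $T$ meets $K$ trivially, so it is a proper subgroup. By induction, after multiplying by a power of $\zeta$, we have $\zeta^{p^{s-1}-1}=\Tr_{E_T}(F_T)$ for some $F_T\in S$. Since $f_T$ is $E_T$-invariant, summing over representatives of the orbits gives $\zeta^{p^s-1}=\sum\Tr_E(f_TF_T)$.
\end{proof}

\begin{theorem}\label{th:general}
Let $I$ be the kernel of restriction from $V^-\rtimes H$ to $V^-$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\zeta$ vanishes on $V^K$ for every subgroup scheme $K\le H$ of order $p$.
\item[\rm(ii)] $I\,\zeta^{q-1}=0$.
\item[\rm(iii)] There is an $N$ such that $\beta\cP^0(u)\,\zeta^N=0$ for all $u\in H^{1,0}(V^-\rtimes H,k)$.
\end{enumerate}
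\end{theorem}

\begin{proof}
The subgroup schemes of order $p$ are the subgroups of order $p$ in $E$, together with $\bbG_{a(1)}$ if $r>0$.

Assume (i). By Lemma~\ref{le:trE} there is an $F$ with $\Tr_E(F)=\zeta^{p^s-1}$. If $r=0$, put $f=F$. If $r>0$, then $\zeta$ vanishes on the kernel of $D_0$ in $V$, so $\zeta=D_0\ell$ for some $\ell\in V^\#$, and we put $f=\ell^{p^r-1}F^{p^r}$. In either case, using Lemma~\ref{le:tr0},
\[ \Tr(f)=\zeta^{p^r-1}\Tr_E(F)^{p^r}=\zeta^{q-1}. \]
So the map $k\to S$ given by $\zeta^{q-1}$ factors through $kH$. It follows that multiplication by $\zeta^{q-1}$ on $S$ factors through the injective module $kH\otimes S$. It therefore annihilates $H^{>0}(H,S)$, which is $I$ by Proposition~\ref{pr:collapse}. This proves (ii).

The classes $\beta\cP^0(u)$ are inflated from $H$, so they lie in $I$. Hence (ii) implies (iii).

Suppose that (i) fails, so that $\zeta(v)\ne0$ for some $K$ and some $v\in V^K$. Choose $u\in\Hom(H,\bbG_a)$ which is non-zero on $K$. Then $\beta\cP^0(u)$ has non-zero restriction to $K$. The sub-supergroup scheme $(kv)^-\times K$ has cohomology $k[\zeta]\otimes H^*(K,k)$, and there $\beta\cP^0(u)\zeta^N$ is non-zero for every $N$. So (iii) fails.
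\end{proof}

When $\dim V=2$ and $\zeta\ne0$, condition (i) says exactly that the action is faithful. In higher dimensions, the passage from $e_{n-1}$ to $q-1$ cannot be avoided.

\begin{proposition}\label{pr:sharp}
\begin{enumerate}
\item[\rm(a)] If $|k|\ge p^s$, there is a pair $(V,\zeta)$ satisfying the conditions of Theorem~\ref{th:general} with $I\,\zeta^{q-2}\ne0$.
\item[\rm(b)] If $s=0$, there is such a pair with $\dim V\le3$ and $\beta\cP^0(u)\,\zeta^{q-2}\ne0$, where $u$ is the class of $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The assumption on $k$ lets us embed $H$ in $\bbG_a$, so there is a faithful two dimensional module $U$. Let $Y\in U^\#$ be a non-zero invariant, and let $J$ be the augmentation ideal of $kH$. Take $V^\#=U^\#\oplus J$ and $\zeta=Y$. Condition (i) holds because $U$ is faithful.

Let $\tau\in H^1(H,J)\subseteq I$ be the class of the extension $0\to J\to kH\to k\to0$, and let $M=S^{q-2}(U^\#)$. Then $J\otimes M$ is a direct summand of $S$. Up to sign, $\tau\zeta^{q-2}$ is the image of $Y^{q-2}\in M^H$ under the connecting map of
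\[ 0\to J\otimes M\to kH\otimes M\to M\to0. \]
If it were zero, the map $k\to M$ given by $Y^{q-2}$ would factor through the injective module $kH\otimes M$. It would then extend to a map $kH\to M$ which is non-zero on the socle, and hence injective. This is impossible, as $\dim M=q-1$.

(b) For $r=1$ we use the two dimensional module and Theorem~\ref{th:basis}. For $r\ge2$, let $V^\#$ have basis $X,Y,Z$, with $Y$ and $Z$ invariant and
\[ X\mapsto X+tY+t^pZ. \]
Take $\zeta=Y=D_0X$, so that (i) holds. Let $M=S/(Y^{q-1},Z-1)$. By Lemma~\ref{le:tr0} we have $\Tr(M)=0$.

Write $kH=P\otimes Q$, where $P$ is generated by $D_0$ and $Q$ by $D_1,\dots,D_{r-1}$. The powers of $Y$ give a finite filtration of $M$ whose quotients are copies of $k[X]$, with coaction $X\mapsto X+t^p$. As a $Q$-module, this $k[X]$ is the translation module for $k\bbG_{a(r-1)}\cong Q$. That is a direct sum of copies of $k[\bbG_{a(r-1)}]$, so it is free. Thus $M$ is free over $Q$. It follows that its $Q$-socle is $M^Q=D_1^{p-1}\cdots D_{r-1}^{p-1}M$, and that inflation along $kH\to P$ gives an isomorphism
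\[ H^2(H,M)\cong\Ext^2_P(k,M^Q)=M^H/D_0^{p-1}M^Q=M^H/\Tr(M)=M^H. \]
Up to sign, $\beta\cP^0(u)$ is represented by $W(t_1,t_2)$. This has degree less than $p$ in each variable, so the class is inflated from a generator of $\Ext^2_P(k,k)$. By naturality of inflation with respect to maps $k\to M$, its product with any non-zero element of $M^H$ is non-zero. Applying this to $Y^{q-2}$, we see that $\beta\cP^0(u)\zeta^{q-2}$ has non-zero image in $H^2(H,M)$.
\end{proof}

\section{Proof of the main theorem}\label{se:proof}

We return to the notation of Sections~\ref{se:semidirect}--\ref{se:ring}. The fixed line in $V$ defines a central copy of $\bbG_a^-$ in $G$, with quotient $\bbG_a^-\times H$.

\begin{theorem}\label{th:main}
Let $G=(\bbG_a^-\times\bbG_a^-)\rtimes H$, where $H=\bbG_{a(r)}\times(\bbZ/p)^s$ acts faithfully, and let $n=r+s$.
\begin{enumerate}
\item[\rm(i)] The annihilator of $\zeta^{p^{n-1}(p-1)}$ in $H^{*,*}(G,k)$ is the kernel of restriction to $\bbG_a^-\times\bbG_a^-$.
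\item[\rm(ii)] The kernel of inflation $H^{*,*}(\bbG_a^-\times H,k)\to H^{*,*}(G,k)$ is the ideal generated by $\lambda_j\zeta^{p^j}$ and $x_j\zeta^{p^j(p-1)}$ for $0\le j<n$.
\item[\rm(iii)] Let $u=c_0\lambda_0+\dots+c_j\lambda_j$ with $c_j\ne0$. Then $u\,\zeta^N=0$ if and only if $N\ge p^j$, and $\beta\cP^0(u)\,\zeta^N=0$ if and only if $N\ge p^j(p-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition~\ref{pr:collapse}, the kernel of restriction is $H^{>0}(H,S)$. By Theorem~\ref{th:basis}, this is a sum of cyclic $k[\zeta]$-modules of lengths $p^j$ and $e_j$ with $j<n$, all of which are at most $e_{n-1}$. Its complement $k[\zeta,\kappa]$ is free over $k[\zeta]$.

(ii) Every monomial other than $1$ in $H^*(H,k)$ is uniquely of the form $\lambda_j\omega$ or $x_j\omega$ with $\omega\in\Omega_j$. So $H^{*,*}(\bbG_a^-\times H,k)$ has a basis consisting of the elements $\zeta^m$, $\lambda_j\omega\zeta^m$ and $x_j\omega\zeta^m$ with $m\ge0$. The stated ideal inflates to zero by \eqref{eq:R1}. It contains $\lambda_j\omega\zeta^m$ for $m\ge p^j$ and $x_j\omega\zeta^m$ for $m\ge e_j$. The remaining basis elements inflate to distinct members of the basis \eqref{eq:basis}, so the kernel is no larger.

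(iii) By Lemma~\ref{le:H}, $\beta\cP^0(u)\zeta^N=\pm\sum_{i\le j}c_i^px_i\zeta^N$. The elements $x_i\zeta^N$ with $e_i\le N$ are zero, and the others are distinct members of \eqref{eq:basis}. So the sum vanishes exactly when $N\ge e_j$. The argument for $u\zeta^N$ is the same.
\end{proof}

We conclude with a form of these relations which holds for all finite supergroup schemes, unipotent or not. It is a variant of \cite[Corollary 8.2]{BP}.

\begin{corollary}\label{co:any}
Let $\Gamma$ be a finite supergroup scheme, and let $u\in H^{1,0}(\Gamma,k)$ and $\zeta\in H^{1,1}(\Gamma,k)$ satisfy $u\zeta=0$. Put $u_j=(\cP^0)^j(u)$. Then for all $j\ge0$ we have
\[ u_j\,\zeta^{p^j}=0,\qquad\beta\cP^0(u_j)\,\zeta^{p^j(p-1)}=0. \]
None of these exponents can be lowered in general.
\end{corollary}

\begin{proof}
We may assume that $u\ne0$. Regard $u$ and $\zeta$ as primitive elements of $k[\Gamma]$, so that $u_j$ is the element $u^{p^j}$. Let $H\le\bbG_a$ be the image of $u$, of order $p^n$, and form $G=(\bbG_a^-\times\bbG_a^-)\rtimes H$. Our proof of Theorem~\ref{th:main} used only that $H$ is a non-trivial finite subgroup scheme of $\bbG_a$, so the theorem applies to $G$.

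We have $k[G]=\Lambda(X,Y)\otimes k[H]$, where $t$ and $Y$ are primitive and $\Delta(X)=X\otimes1+1\otimes X\pm t\otimes Y$. Since $u\otimes\zeta$ is a coboundary, there is an odd element $\eta\in k[\Gamma]$ with $\Delta(\eta)=\eta\otimes1+1\otimes\eta\pm u\otimes\zeta$, for the same sign. The assignments $t\mapsto u$, $Y\mapsto\zeta$, $X\mapsto\eta$ define a map of Hopf superalgebras, and hence a homomorphism $\Gamma\to G$.

The class $u_j$ is the pullback of $\lambda_j$ if $j<n$, and of a linear combination of $\lambda_0,\dots,\lambda_{n-1}$ otherwise. So the relations follow from Theorem~\ref{th:main}(iii). The same result, applied to $\Gamma=G$ with $n>j$, shows that the exponents are best possible.
\end{proof}

\begin{remark}
No such conclusion holds for arbitrary elements of $H^{1,0}(\Gamma,k)$. If $\Gamma=G\times\bbZ/p$ and $u'$ is a non-zero class inflated from the second factor, then $\beta\cP^0(u')\zeta^N\ne0$ for all $N$. Accordingly, the assertion about all $u$ in \cite[Corollary 8.2]{BP} requires the action arising in its proof to be faithful.
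\end{remark}

\end{document}
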